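# Removing the Limit on Residue Background Events in the Estimation of the Spin-Independent WIMP–Nucleon Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

The spin-independent (SI) WIMP–nucleon coupling can be estimated from measured recoil energies without a halo model. Simulations by Shan put the maximal acceptable background fraction for this method at 10%–20% for 50 events and about 5% for 500. We show that the limit disappears once event times are used. An exact sum rule for the annual modulation gives an estimator of the squared coupling that is unbiased for every velocity distribution and every time-independent background, of any size and spectrum. Its one astrophysical input is a component of the Dark Matter mass flux, which replaces the local density. Its variance is the smallest possible for an unbiased estimator in the background-dominated limit. The maximal acceptable background fraction for $N$ events becomes $1-\Theta(N^{-1/2})$, and no analysis can improve this order. The method needs at least about $10^4$ events. For small data sets we find the exact minimax bias of analyses that use energies only. With 20% background of arbitrary spectrum it is 13% in the coupling, for a pointlike nucleus and halos no denser in velocity space, and no faster on average, than the standard one.

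## 1 Introduction

A signal in a direct detection experiment would measure the coupling $f_{\rm p}$ of Weakly Interacting Massive Particles (WIMPs) to nucleons. Drees and Shan showed how to obtain this coupling and the WIMP mass from weighted sums over recoil energies, with no model for the velocity distribution [1–3]. Their method counts every event as signal.

Shan [4] simulated the effect of residue background events, using one halo and exponential or constant background spectra. With 50 events, 20% background and a 100 GeV WIMP, $|f_{\rm p}|$ was overestimated by about 11% for a known mass and 13% for a reconstructed one. This bias does not decrease with exposure, so the acceptable background fraction falls as data accumulate. Ref. [1] had already noted that background-dominated data might need new methods.

Later halo-independent work obtained lower bounds on the cross section from a measured rate [5–7]. The annual modulation has long been known to separate signal from a constant background [8]. Herrero-Garcia turned the inequalities of Ref. [9] into background-independent lower bounds on the cross section, at first order in the Earth's velocity [10]. In the application given there, the bounds lie about 0.5 to 1.5 orders of magnitude below the standard-halo values. Gondolo and Scopel inferred the unmodulated signal from the modulated one numerically, for isotropic halos [11], and Ref. [12] gives a general convex-hull formalism. The modulation of the accumulated recoil energy was simulated in Ref. [13].

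In this article we replace one-sided modulation bounds by an equality. It holds to all orders in the Earth's velocity and needs no symmetry or smoothness of the halo. To our knowledge this sum rule, the resulting estimator and the optimality results are new. All results are analytic.

Sec. 2 reviews the original estimator and derives the sum rule. Sec. 3 determines what recoil energies alone can achieve. Sec. 4 gives the results with event times, and Sec. 5 concludes. Longer derivations are in the appendices.

## 2 Method for estimating the SI WIMP–nucleon coupling

Let $\mathbf u$ be the WIMP velocity in the solar frame. Its distribution $f$ has mean $\bar{\mathbf u}$ and may contain cold streams. Let $\mathbf V(t)$ be the detector velocity and $v=|\mathbf u-\mathbf V(t)|$. We write $\langle\cdot\rangle_u$ for the halo average, $\langle\cdot\rangle_t$ for the live-time average, and $\langle\cdot\rangle$ for both.

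For an exposure $\mathcal E$, the signal spectrum in the recoil energy $Q$ is [4]

$$
s(Q,t)=\mathcal E\mathcal A\,F^2(Q)\left\langle\frac{\Theta(v-\alpha\sqrt Q)}{v}\right\rangle_u,\qquad
\mathcal A=\frac{2\rho_0A^2|f_{\rm p}|^2}{\pi m_\chi},\qquad
\alpha=\frac{\sqrt{m_{\rm N}/2}}{m_{\rm r,N}}. \tag{1}
$$

Here $\rho_0$ is the local density and $m_\chi$ the WIMP mass. The target has mass number $A$, mass $m_{\rm N}$, reduced mass $m_{\rm r,N}$ and form factor $F$.

The events $(Q_a,t_a)$ in the window $[Q_{\min},Q_{\max}]$ form a Poisson process of intensity $\lambda=s(Q,t)+b(Q)$, where the background $b\ge0$ is unknown. The expected event numbers are $N=N_{\rm sg}+N_{\rm bg}$, and $r_{\rm bg}=N_{\rm bg}/N$. For any weight $k(Q,t)$, Campbell's formulae [14] give

$$
{\rm E}\sum_ak_a=\int\langle k\lambda\rangle_t\,dQ,\qquad
{\rm Var}\sum_ak_a=\int\langle k^2\lambda\rangle_t\,dQ,\qquad
{\rm E}\prod_a(1+k_a)=e^{\int\langle k\lambda\rangle_t\,dQ}. \tag{2}
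$$

As in Ref. [4], we take a single isotope and neglect the energy resolution and the Sun's gravity (see Appendix C). Unless stated otherwise, $Q_{\min}=0$ and $m_\chi$ is known.

We also require that the window reach the end of the spectrum, $v\le v_{\max}\equiv\alpha\sqrt{Q_{\max}}$, and that $0<F_{\min}\le F\le1$ within it. For Si and Ar this is possible at every WIMP mass. For Ge and Xe the spectrum must end before the first zero of $F$.

Exchanging the order of integration in Eq. (1) gives, for any weight $g(Q)$,

$$
\int g\,s\,dQ=\mathcal E\mathcal A\left\langle\frac{\Theta(v-v_1)}{v}\int_{Q_{\min}}^{v^2/\alpha^2}gF^2\,dQ\right\rangle_u,\qquad v_1=\alpha\sqrt{Q_{\min}}. \tag{3}
$$

For $g=1/(\sqrt QF^2)$ and $Q_{\min}=0$ the average equals $2/\alpha$. This gives the estimator of $|f_{\rm p}|^2$ used in Refs. [3, 4]:

$$
T_0=C\sum_a\frac1{\sqrt{Q_a}\,F^2(Q_a)},\qquad C=\frac{\pi m_\chi\alpha}{4\rho_0A^2\mathcal E}. \tag{4}
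$$

Now choose instead

$$
w(Q)=\frac{3Q-Q_{\min}}{\sqrt Q\,F^2(Q)}. \tag{5}
$$

The inner integral in Eq. (3) is then $2v(v^2-v_1^2)/\alpha^3$, so at every instant

$$
C\alpha^2\int w\,s\,dQ=|f_{\rm p}|^2\,\big\langle(v^2-v_1^2)_+\big\rangle_u , \tag{6}
$$

where $x_+=\max(x,0)$. At zero threshold this is the second moment of Ref. [1]. Its time dependence is especially simple:

$$
\langle v^2\rangle_u=\langle u^2\rangle_u-2\bar{\mathbf u}\cdot\mathbf V(t)+|\mathbf V(t)|^2 .
$$

Apart from $\bar{\mathbf u}$, the halo enters only through a constant. The background also adds only a constant. Any bounded time weight with $\langle\psi\rangle_t=0$ therefore removes both, and we obtain the sum rule

$$
{\rm E}\Big[C\alpha^2\sum_aw(Q_a)\psi(t_a)\Big]
=|f_{\rm p}|^2\Big[\langle\psi|\mathbf V|^2\rangle_t-2\bar{\mathbf u}\cdot\langle\psi\mathbf V\rangle_t\Big]. \tag{7}
$$

Consider a circular orbit $\mathbf V=v_\oplus(\cos\phi,\sin\phi,0)$, with $v_\oplus=29.8$ km/s, observed uniformly over whole years. Let $U=-\bar u_x>0$ be the mean WIMP wind along the $x$ axis. Taking $\psi=\cos\phi/(Uv_\oplus)$ defines our estimator:

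$$
\boxed{\;T_{\rm mod}=\frac{\pi m_\chi\alpha^3}{4A^2\mathcal E\,v_\oplus\,(\rho_0U)}\sum_a\frac{3Q_a-Q_{\min}}{\sqrt{Q_a}\,F^2(Q_a)}\cos\phi(t_a)\;} \tag{8}
$$

Like $T_0$, it contains one astrophysical number. This number is now the mass flux $\rho_0U$. For every halo with zero mean velocity in the Galactic frame, $U\simeq0.49\times231\simeq113$ km/s, with $\phi=0$ in early June.

## 3 Effects of residue background events

This section concerns analyses that ignore event times.

### 3.1 On the original estimator

By Eq. (2), the bias of $T_0$ is $C\int b/(\sqrt QF^2)\,dQ$. At any fixed $r_{\rm bg}>0$, it becomes arbitrarily large as the background moves towards $Q=0$. The tolerance found in Ref. [4] thus depends on the spectra simulated there. The variance of $T_0$ also diverges logarithmically at $Q=0$, although the medians reported in Ref. [4] remain finite.

Some bias is unavoidable. Let $\hat s(Q,t)$ be a signal spectrum normalized to one event, and set

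$$
\lambda_x=N\big[x\hat s+(1-x)\langle\hat s\rangle_t\big],\qquad 0<x\le1. \tag{9}
$$

This model has $r_{\rm bg}=1-x$ and $|f_{\rm p}|^2\propto x$, but its energy spectrum does not depend on $x$. An energy-only estimator with relative rms error at most $\delta$ at both $x=1$ and $x=1-r$ must have $1-\delta\le(1+\delta)(1-r)$. Hence, for every $N$,

$$
r\le\frac{2\delta}{1+\delta}. \tag{10}
$$

### 3.2 On the best estimator using recoil energies only

Set $\mathbf V=0$, as in Ref. [4]. Define the event yield of a WIMP of speed $v$ by

$$
\Phi(v)=\frac{\alpha^2}{v}\int_0^{v^2/\alpha^2}F^2\,dQ\;\le\;v,\qquad\text{so that}\qquad 2\alpha C\,N_{\rm sg}=|f_{\rm p}|^2\langle\Phi\rangle . \tag{11}
$$

Very slow WIMPs yield almost no events, so a uniform guarantee requires a limit on their number. We allow all halos with $f\le f_{\max}$ and $\langle\Phi\rangle\le\bar\Phi$, and all backgrounds with $N_{\rm bg}/N_{\rm sg}\le\beta$.

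For a speed $v_c$, let $\Phi_c=\Phi(v_c)$, and let $\Phi_b$ be the uniform average of $\Phi$ over the ball $|\mathbf u|<v_c$. Choose $v_c$ so that

$$
\frac{P}{1-P}\,\Phi_b=\beta\bar\Phi,\qquad P\equiv\frac{4\pi}3f_{\max}v_c^3<1 . \tag{12}
$$

With $L=1+\beta\bar\Phi/\Phi_c$, define

$$
T_{\rm cap}=\frac{C}{L\sqrt{1-P}}\sum_ag(Q_a),\qquad
g(Q)=\begin{cases}2\alpha/\Phi_c,&\alpha\sqrt Q\le v_c,\\ 1/(\sqrt QF^2),&\alpha\sqrt Q>v_c.\end{cases} \tag{13}
$$

Capping a weight is a standard device of robust statistics [15]. Here the cap can be chosen exactly optimally.

**Result 1.** *Suppose that $\Phi\le\Phi_c$ on $[0,v_c]$ and $g\le2\alpha/\Phi_c$ throughout the window. Then for every allowed halo and background,*

$$
\sqrt{1-P}\le\frac{{\rm E}\,T_{\rm cap}}{|f_{\rm p}|^2}\le\frac1{\sqrt{1-P}},\qquad
\frac{{\rm Var}\,T_{\rm cap}}{|f_{\rm p}|^4}\le\frac{\bar\Phi}{N_{\rm sg}\Phi_cL(1-P)} . \tag{14}
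$$

*Suppose further that $\Phi_b\le\bar\Phi$, and that some allowed halo $f_*$ has $\langle\Phi\rangle=\bar\Phi$ and no WIMPs slower than $v_c$. Then no energy-only estimator has a smaller worst-case multiplicative bias.*

*Proof.* By Eq. (3), the signal contributes $|f_{\rm p}|^2\langle h\rangle$ to the mean of $C\sum_a g(Q_a)$. Here $h=\Phi/\Phi_c$ below $v_c$ and $h=1$ above it. Since $f\le f_{\max}$,

$$
1\ge\langle h\rangle\ge1-P(1-\Phi_b/\Phi_c)=(1-P)L .
$$

The background contributes between zero and $2\alpha CN_{\rm bg}/\Phi_c$, which is at most $|f_{\rm p}|^2(L-1)$ by Eq. (11). This proves the bias bound. The variance is at most the mean times the largest single-event contribution, which gives the second bound.

For the converse, compare two models.

- The first has squared coupling $|f_{\rm p}|^2$ and halo $f_*$. Its background is the spectrum that a uniform ball of radius $v_c$ would produce with squared coupling $|f_{\rm p}|^2P/(1-P)$. By Eq. (12), $N_{\rm bg}/N_{\rm sg}=\beta$.
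- The second has squared coupling $|f_{\rm p}|^2/(1-P)$, halo $(1-P)f_*+f_{\max}\Theta(v_c-u)$, and no background.

Both models are allowed and give the same spectrum. Any estimator therefore has the same mean in both, and misses one of them by a factor of at least $(1-P)^{-1/2}$. ∎

As an example take $F=1$, so that $\Phi=v$ and $\Phi_b=3v_c/4$. The shifted Maxwellian of Ref. [4], before truncation, has peak value $f_{\max}=(\sqrt\pi\,v_0)^{-3}$, with $v_0=220$ km/s, and mean speed $\bar\Phi=331$ km/s. With these values all conditions of Result 1 hold, with $f_*$ a spherical shell. Eq. (12) gives:

| Maximal $r_{\rm bg}$ | $v_c$ (km/s) | Minimax bias factor in $\lvert f_{\rm p}\rvert$, $(1-P)^{-1/4}$ |
|---|---|---|
| 10% | 151 | 1.07 |
| 20% | 176 | 1.13 |
| 40% | 203 | 1.25 |

For 50 events and up to 20% background, the statistical error on $|f_{\rm p}|^2$ is at most 23%, or about 11% on $|f_{\rm p}|$. This accuracy is comparable to that simulated for Ge in Ref. [4]. It is now guaranteed for every background spectrum and every halo in the class.

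## 4 Results of the reconstructed SI WIMP–nucleon coupling

### 4.1 With a known WIMP mass

**Result 2.** *For every halo with mass flux $\rho_0U$, every time-independent background and every $r_{\rm bg}<1$,*

$$
{\rm E}\,T_{\rm mod}=|f_{\rm p}|^2,\qquad
\frac{\sqrt{{\rm Var}\,T_{\rm mod}}}{|f_{\rm p}|^2}=\frac{\kappa}{(1-r_{\rm bg})\sqrt N},\qquad
\kappa\le\kappa_{\max}\equiv\frac{3v_{\max}^2}{2F_{\min}^2Uv_\oplus}. \tag{15}
$$

*Proof.* The mean follows from Eq. (7). One event contributes at most $M=3C\alpha v_{\max}/(F_{\min}^2Uv_\oplus)$ in absolute value. Eq. (11) gives $M\le\kappa_{\max}|f_{\rm p}|^2/N_{\rm sg}$, and Eq. (2) bounds the variance by $M^2N$. ∎

The uniform constant $\kappa_{\max}$ is conservative. Take $F=1$ and the background of Eq. (9), which copies the signal spectrum. Neglecting the second harmonic of the signal, Eqs. (2) and (3) give

$$
\kappa\simeq\frac{3\sqrt{\langle v\rangle\langle v^3\rangle}}{4Uv_\oplus}\simeq30 , \tag{16}
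$$

where we used the Maxwellian moments $\langle v\rangle=1.50\,v_0$ and $\langle v^3\rangle=5.01\,v_0^3$. The relative errors on $|f_{\rm p}|^2$ are then:

| $r_{\rm bg}$ | $N$ | Bias of $T_0$ | Bias of $T_{\rm mod}$ | Statistical error of $T_{\rm mod}$ |
|---|---|---|---|---|
| 20% | $10^5$ | +25% | 0 | 12% |
| 50% | $10^5$ | +100% | 0 | 19% |
| 90% | $10^6$ | +900% | 0 | 30% |
| 99% | $10^8$ | +9900% | 0 | 30% |

The next two results show that event numbers of this kind are unavoidable. In both, the competing estimator may know $\rho_0$ and the whole vector $\bar{\mathbf u}=(-U,0,\bar u_z)$. Halos are supported in the ball $\mathcal B=\{|\mathbf u|\le v_{\max}-v_\oplus\}$. We assume that $\bar{\mathbf u}$ is interior to $\mathcal B$ and that $v_{\max}\ge3v_\oplus$.

**Result 3.** *Let $T$ be any function of the events, linear or not, that is unbiased for $|f_{\rm p}|^2$ for all couplings, all such halos and all bounded backgrounds. Whenever $\inf b>0$,*

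$$
{\rm Var}\,T\ \ge\ \frac12\left(\frac{C\alpha^2}{Uv_\oplus}\right)^2\int w^2(Q)\,\inf_t\lambda(Q,t)\,dQ . \tag{17}
$$

The proof is in Appendix A. By Eq. (2), ${\rm Var}\,T_{\rm mod}$ is at most the same expression with $\sup_t\lambda$ in place of $\inf_t\lambda$. The two bounds differ only through the modulation of the total rate. They coincide in the background-dominated limit, including the constant.

Now fix the exposure. Let $r_{\max}(N,\delta)$ be the supremum of those $r$ for which some estimator of $|f_{\rm p}|^2$, biased or not, has relative rms error at most $\delta$ in every model with $N$ expected events and $r_{\rm bg}\le r$.

**Result 4.** *For $\delta\le1/4$ and $N\ge(\kappa_{\max}/\delta)^2$,*

$$
\min\left\{\frac12,\ \frac1{7\xi\delta\sqrt N}\right\}\ \le\ 1-r_{\max}(N,\delta)\ \le\ \frac{\kappa_{\max}}{\delta\sqrt N}. \tag{18}
$$

*Here $\xi$ is the rms modulation fraction, defined in Appendix B, of any one allowed halo with bounded $f$.*

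The right inequality follows from Result 2, and the left one is proved in Appendix B. The maximal acceptable background fraction thus tends to 100%, in contrast with Eq. (10).

### 4.2 With a reconstructed WIMP mass

We apply the two-target idea of Ref. [2] to the modulated sums. For a target $X$ define the mass-independent statistic

$$
D_X=\frac{\pi(m_X/2)^{3/2}}{4A_X^2\mathcal E_Xv_\oplus}\sum_aw_X(Q_a)\cos\phi(t_a),\qquad
{\rm E}\,D_X=\rho_0U|f_{\rm p}|^2\,\frac{m_{{\rm r},X}^3}{m_\chi}. \tag{19}
$$

With a second target $Y$ of different mass, $\mathcal R=(D_X/D_Y)^{1/3}$ estimates $m_{{\rm r},X}/m_{{\rm r},Y}$. Solving for the two unknowns gives

$$
m_\chi=\frac{m_Xm_Y(\mathcal R-1)}{m_X-\mathcal R\,m_Y},\qquad
|f_{\rm p}|^2=\frac{m_\chi D_X}{\rho_0U\,m_{{\rm r},X}^3}. \tag{20}
$$

Each $D$ has the relative error (15), and the expressions (20) are smooth near the true values. Both estimates are therefore consistent, with errors of order $N^{-1/2}$ in probability, at any fixed background fractions below 100%. The two detectors may have unrelated backgrounds. The mass estimate needs neither $\rho_0$ nor the value of $U$.

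### 4.3 With a nonzero threshold energy

Write $(v^2-v_1^2)_+=v^2-v_1^2+(v_1^2-v^2)_+$ in Eq. (6), and let $G(\phi)=\langle(v_1^2-v^2)_+\rangle_u$. The relative bias of $T_{\rm mod}$ is

$$
\frac{\langle G\cos\phi\rangle_t}{Uv_\oplus}=-\frac{\langle G'\sin\phi\rangle_t}{Uv_\oplus},\qquad
G'=2\Big\langle(\mathbf u-\mathbf V)\cdot\frac{d\mathbf V}{d\phi}\,\Theta(v_1-v)\Big\rangle_u .
$$

Let $P_1$ be the largest fraction of WIMPs with $v<v_1$ at any time of year. Then $|G'|\le2v_\oplus v_1P_1$. If $f\le f_{\max}$, integration over a half ball also gives $|G'|\le\pi v_\oplus f_{\max}v_1^4/2$. Since $\langle|\sin\phi|\rangle_t=2/\pi$,

$$
\left|\frac{{\rm E}\,T_{\rm mod}}{|f_{\rm p}|^2}-1\right|\le\min\left\{\frac{4v_1P_1}{\pi U},\ \frac{f_{\max}v_1^4}{U}\right\}. \tag{21}
$$

This bound does not involve the background. With $f_{\max}$ as in Sec. 3.2, the bias is at most 1.5% for $v_1=100$ km/s. For a 100 GeV WIMP this corresponds to a threshold of 3.7 keV in Si.

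### 4.4 With a finite number of events

Write $T_{\rm mod}=\sum_ak_a$, and fix $0<\zeta\le1/(2M)$ before seeing the data. Eq. (2) gives ${\rm E}\prod_a(1\pm\zeta k_a)=e^{\pm\zeta|f_{\rm p}|^2}$. Apply Markov's inequality to both products, as in the betting intervals of Ref. [16], and use $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$. With probability at least $1-\gamma$,

$$
\Big|T_{\rm mod}-|f_{\rm p}|^2\Big|\le\zeta\sum_ak_a^2+\frac{\ln(2/\gamma)}{\zeta}. \tag{22}
$$

This interval is valid for every $N$ and needs no estimate of $r_{\rm bg}$.

It also joins the small- and large-$N$ methods. Move $T_{\rm cap}$, or $T_0$, to the nearest point of the interval. Whenever the interval covers the true value, this step cannot increase the error, and the remaining error is at most the interval's length.

### 4.5 With an unknown WIMP wind

An error in $U$ rescales $T_{\rm mod}$ in the same way as an error in $\rho_0$. Halos may corotate with the disk [17]. An unrecognized corotation of 30 km/s would lower the estimate of $|f_{\rm p}|$ by 7%, whatever the background. Whether this input can be dropped altogether is a geometric question.

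**Result 5.** *Suppose that $\rho_0$ is known but $\bar{\mathbf u}$ is not. If $\mathbf V(t)$ lies on no sphere during the live time, there is an estimator that is unbiased for every halo and every time-independent background. If it lies on a sphere of radius in $(0,v_{\max}]$, there is none.*

*Proof.* In the first case, $|\mathbf V|^2$ is not a linear combination of $1,V_x,V_y,V_z$. Let $\psi_0\ne0$ be its residual after least-squares projection on these four functions. With $\psi=\psi_0/\langle\psi_0^2\rangle_t$, the bracket in Eq. (7) equals one.

In the second case, a stream whose velocity is the center of the sphere gives a time-independent signal. It can be assigned either to the halo or to the background. The two choices give identical data and different couplings. ∎

The velocity of a Kepler orbit traces a circle, so annual data alone require some input beyond $\rho_0$. The Earth's rotation lifts this degeneracy in principle. It adds to $|\mathbf V|^2$ a term at the solar-day frequency, which is absent from $\mathbf V$ itself. That term is only about $20\ {\rm km^2/s^2}$, compared with $2Uv_\oplus\simeq6700\ {\rm km^2/s^2}$, so it is not of practical use.

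Eq. (7) also covers eccentric orbits and uneven live time through the choice of $\psi$. Backgrounds with known time profiles, such as radioactive decays, cancel if $\psi$ is orthogonal to those profiles. Their spectra need not be known.

## 5 Summary and conclusions

The 10%–20% background limit of Ref. [4] belongs to analyses of recoil energies alone. Among such analyses, the capped estimator (13) has finite variance and the smallest possible worst-case bias over all background spectra, under the conditions of Result 1.

With event times, the estimator (8) has no background bias at any background fraction. The acceptable fraction is $1-\Theta(N^{-1/2})$, and this order is optimal. Two targets determine the WIMP mass and the coupling together.

The gain has three costs. At least about $10^4$ events are needed, the mass flux replaces the local density as the astrophysical input, and the background must be constant or have known time dependence. Focusing by the Sun can shift the calibration of the signal, but does not affect the cancellation of the background.

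## Appendix A: Proof of Result 3

### A.1 Reduction to a weighted sum

Fix a model with $\inf b>0$, and assume that ${\rm Var}\,T$ is finite. By Eq. (2), the centered sums $Z_k=\sum_ak_a-\int\langle k\lambda\rangle_t\,dQ$ form a closed space isometric to $L^2(\lambda)$. Let $Z_k$ be the orthogonal projection of $T$ on this space. Then

$$
{\rm Var}\,T\ge\int\langle k^2\lambda\rangle_t\,dQ . \tag{A1}
$$

Change the intensity to $\lambda+\epsilon\Delta$, with $n=\int\langle\Delta^2/\lambda\rangle_t\,dQ$ finite. The likelihood ratio is

$$
\Lambda=e^{-\epsilon\int\langle\Delta\rangle_t\,dQ}\prod_a\left(1+\epsilon\,\Delta_a/\lambda_a\right).
$$

Eq. (2) gives

$$
{\rm E}\,\Lambda^2=e^{\epsilon^2n},\qquad {\rm E}\big(\Lambda-1-\epsilon Z_{\Delta/\lambda}\big)^2=e^{\epsilon^2n}-1-\epsilon^2n . \tag{A2}
$$

By the Cauchy–Schwarz inequality, the derivative of the mean of $T$ at $\epsilon=0^+$ is therefore ${\rm E}[TZ_{\Delta/\lambda}]=\int\langle k\Delta\rangle_t\,dQ$.

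### A.2 Response to a stream

Let $s_{\mathbf u}$ be the signal of a stream at $\mathbf u\in\mathcal B$ with unit squared coupling. It is square integrable by Eq. (1). Define $R(\mathbf u)=\int\langle ks_{\mathbf u}\rangle_t\,dQ$.

Let $\Delta$ be a convex combination of finitely many $s_{\mathbf u}$, with mean velocity $\bar{\mathbf u}$. Adding $\epsilon\Delta$ gives an allowed model with $|f_{\rm p}|^2$ raised by $\epsilon$. Since $T$ is unbiased, $R$ averages to one over every such mixture. In particular $R(\bar{\mathbf u})=1$.

Any two streams in $\mathcal B$, in any proportion, can occur in such a mixture with small total weight. A third stream restores the mean, because $\bar{\mathbf u}$ is interior. Replacing the two streams by one at their mean velocity leaves the average of $R$ equal to one. Hence $R$ is affine on $\mathcal B$.

A stream on the $z$ axis gives a bounded, time-independent spectrum. This is an allowed background, so $R=0$ on that axis. It follows that, for some constant $a$,

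$$
R(\mathbf u)=-u_x/U+a\,u_y . \tag{A3}
$$

### A.3 Uniqueness of the first harmonic

Put $\mathbf u=(p\cos\theta,p\sin\theta,z)$. Then $s_{\mathbf u}$ depends on $\phi$ and $\theta$ only through

$$
y=v^2=p^2+z^2+v_\oplus^2-2pv_\oplus\cos\chi,\qquad\chi=\phi-\theta .
$$

Multiply Eq. (A3) by $\cos\theta$ and average over $\theta$. With $k_1(Q)=2\langle k\cos\phi\rangle_t$, this gives

$$
\frac1\pi\int_0^\pi d\chi\,\cos\chi\int k_1s_{\mathbf u}\,dQ=-\frac pU .
$$

By Eq. (6), the function $k_1^*=C\alpha^2w/(Uv_\oplus)$ satisfies the same equation. Define

$$
H(y)=y^{-1/2}\int_0^{y/\alpha^2}(k_1-k_1^*)F^2\,dQ ,
$$

which is locally absolutely continuous for $y>0$. Subtracting the two equations gives $\int_0^\pi H(y)\cos\chi\,d\chi=0$. Integrating by parts, for $0<y_-<y_+$,

$$
\int_{y_-}^{y_+}H'(y)\sqrt{(y-y_-)(y_+-y)}\,dy=0,\qquad y_\pm=(p\pm v_\oplus)^2+z^2 . \tag{A4}
$$

The numbers $\ell_\pm=\sqrt{y_\pm}$ are the distances from $(p,z)$ to $(\mp v_\oplus,0)$. Every pair with $0<\ell_+-\ell_-\le2v_\oplus\le\ell_++\ell_-$ therefore occurs. We use two families of pairs, both of which come from points of $\mathcal B$.

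1. Fix $\ell_-\in[v_\oplus,v_{\max}-2v_\oplus]$ and vary $\ell_+$ over $(\ell_-,\ell_-+2v_\oplus]$. Here $|\mathbf u|\le\ell_-+v_\oplus$.
2. Fix $\ell_+=2v_\oplus$ and vary $\ell_-$ over $(0,2v_\oplus)$. Here $|\mathbf u|^2\le3v_\oplus^2$.

In the first family, Eq. (A4) is the Abel equation $\int_{y_-}^{y_+}q(y)\sqrt{y_+-y}\,dy=0$ for the integrable function $q=H'\sqrt{y-y_-}$. Convolution with an inverse square root turns it into $\int_{y_-}^{y_+}q(y)(y_+-y)\,dy=0$. Two derivatives then give $q=0$ almost everywhere. The second family is treated in the same way, with the endpoints exchanged.

Together the two families cover $0<y<v_{\max}^2$, so $H$ is constant. This means $(k_1-k_1^*)F^2\propto Q^{-1/2}$. But $k_1^*$ is bounded, and $k_1$ is square integrable because $\inf b>0$. The constant must therefore vanish, and $k_1=k_1^*$.

Bessel's inequality now gives $\langle k^2\rangle_t\ge(k_1^*)^2/2$. Inserting this in Eq. (A1) proves Eq. (17). ∎

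## Appendix B: Proof of the lower bound in Result 4

Take an allowed halo with bounded $f$, so that $\hat s$ is bounded. Its rms modulation fraction $\xi$, given by

$$
\xi^2=\int\frac{\big\langle(\hat s-\langle\hat s\rangle_t)^2\big\rangle_t}{\langle\hat s\rangle_t}\,dQ ,
$$

is then finite. We apply the Chapman–Robbins argument [18] to the family (9), in units where the squared coupling equals $x$.

Suppose that $T$ achieves accuracy $\delta\le1/4$ for all $r_{\rm bg}\le1-x$, where $x\le1/2$. Put $x'=x(1+2\delta)/(1-\delta)$. Then $x'\le1$ and $x'-x\le4\delta x$. The accuracy requirement gives

$$
{\rm E}_{x'}T\ge(1+2\delta)x,\qquad{\rm E}_xT\le(1+\delta)x,\qquad{\rm Var}_xT\le\delta^2x^2 .
$$

Let $\Lambda$ be the likelihood ratio of $\lambda_{x'}$ to $\lambda_x$. By the Cauchy–Schwarz inequality and Eq. (A2), with $\epsilon=1$ and $\Delta=\lambda_{x'}-\lambda_x$,

$$
\delta x\le{\rm E}_x\big[(T-{\rm E}_xT)(\Lambda-1)\big]\le\delta x\sqrt{e^n-1}.
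$$

Hence $n\ge\ln2$. On the other hand, $\lambda_x\ge N\langle\hat s\rangle_t/2$ implies

$$
n\le2N(x'-x)^2\xi^2\le32N\delta^2x^2\xi^2 .
$$

Since $\sqrt{\ln2/32}>1/7$, we obtain $x\ge1/(7\xi\delta\sqrt N)$. ∎

## Appendix C: Focusing by the Sun

Sikivie and Wick [19] solved the flow of a cold stream past a point mass. Let $\mathbf u$ be its asymptotic velocity, and $\vartheta$ the angle between $\mathbf u$ and the Earth's position. At the Earth's orbit the stream splits into two flows, with relative densities

$$
d_\pm=\tfrac14\left(\Gamma+\Gamma^{-1}\pm2\right),\qquad\Gamma^2=1+\frac{4v_\oplus^2}{u^2(1-\cos\vartheta)} .
$$

Both flows have squared speed $u^2+2v_\oplus^2$. Their tangential velocities are $(1\pm\Gamma)/2$ times that of $\mathbf u$. With $d=d_++d_-$, the quantity $v^2$ in the sum rule is therefore replaced by

$$
d\,(u^2+3v_\oplus^2)-(d+\Gamma)\,\mathbf u\cdot\mathbf V . \tag{C1}
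$$

This gives the calibration shift for any specified unbound halo. If the halo is symmetric under $u_y\to-u_y$, the average of the first term is even under $\phi\to\pi-\phi$ and drops out of $T_{\rm mod}$.

For a single stream moving with the standard wind, $u=231$ km/s and $|\cos\vartheta|\le0.49$. The relative shift of $|f_{\rm p}|^2$ is then $\langle(d+\Gamma-2)\cos^2\phi\rangle_t<4\%$. We do not claim a bound on this shift that is uniform over halos.
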